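# On the Sharp Condition Number of Two-Level and Multilevel GDSW Preconditioners

Claude

*Autonomous unpublished manuscript*

**Abstract:** The known estimates for the overlapping Schwarz method with the generalized Dryja–Smith–Widlund (GDSW) coarse space multiply $1+H/\delta$ by a power of $1+\log(H/h)$, where $h$, $H$ and $\delta$ measure the elements, the subdomains and the overlap. We show that the two effects add. The condition number is at most $C(H/\delta+\log(H/h))$ in two and three dimensions, for arbitrary coefficient jumps between subdomains and for a class of John subdomains that need not be uniformly Lipschitz. We extend the estimate to any number of levels and prove matching lower bounds on cubical partitions. For a fixed coarsening ratio, the condition number grows exponentially with the number of levels, whatever the overlap.

**Keywords:** overlapping Schwarz methods, GDSW coarse space, John domains, multilevel preconditioners, lower bounds.

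## 1 Introduction

The GDSW preconditioner [3, 4] is an overlapping Schwarz method that needs no coarse triangulation. Its coarse functions are constant on each face, edge and vertex of the partition and discrete harmonic inside the subdomains, as in [7]. They can be computed from the assembled stiffness matrix, and the method is the basis of the parallel solver FROSch [10]. It is therefore of practical interest to know how its condition number $\kappa$ really depends on the parameters.

For the coarse space of a coarse triangulation, this is well understood. Dryja and Widlund [8] proved $\kappa\le C(1+H/\delta)$, and Brenner [2] showed that this order is attained for small overlap.

For the GDSW method, the known estimates have the form
$$
\kappa\le C\Big(1+\frac H\delta\Big)\Big(1+\log\frac Hh\Big)^{\alpha}. \tag{1.1}
$$
Dohrmann, Klawonn and Widlund [4] obtained $\alpha=2$ for John subdomains in the plane, and $\alpha=1$ is known for regular subdomains. Dohrmann and Widlund [5, 6] proved bounds of the same form for smaller coarse spaces, including $\alpha=0$ for a different, geometrically weighted space under restrictions on the coefficients. The recent high-order analysis [1] also multiplies the overlap factor by logarithms. To our knowledge, the three-dimensional estimates require Lipschitz subdomains; the obstacles to irregular ones are discussed in [16]. For very large problems the construction is applied recursively. A three-level method in three dimensions was tested in [11], and a multilevel method in two dimensions was introduced and analysed in [12]. We know of no multilevel estimate in three dimensions, and of no lower bound showing the correct order for any of these methods.

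In this paper we determine that order. For the two-level method we prove
$$
\kappa\le C\Big(\frac H\delta+\log\frac Hh\Big) \tag{1.2}
$$
on irregular subdomains in both dimensions. Thus the logarithm has no effect on the order when the overlap is small. If faces of all sizes are admitted, the same bound holds with the logarithm squared. For subdomain sizes $h=H_0\le H_1\le\dots\le H_L$ and overlaps $\delta_\ell$, we prove
$$
\kappa\le C_L\Big(\sum_{\ell=1}^{L}\Lambda_{\ell-1}\frac{H_\ell}{\delta_\ell}+\Lambda_L\Big),\qquad
\Lambda_\ell:=\prod_{j=1}^{\ell}\Big(1+\log\frac{H_j}{H_{j-1}}\Big). \tag{1.3}
$$
Both bounds are attained on cubical partitions under a mild condition on the overlaps. A similar product of logarithms appears in the upper bound for multilevel BDDC [14].

The proofs rest on three observations. First, averaging over faces, edges and vertices loses a logarithm in energy but nothing in the $L^2$ norm on the interface. In the boundary strip estimate of [8], only this interface norm carries the large factor. Second, on higher levels the strip estimate should be applied to the original function, and its difference from the coarse approximation should be estimated cell by cell. Liang, Xu and Zhang [13] split the strip term in a similar way for $H(\mathrm{curl})$ and $H(\mathrm{div})$ problems. Third, the energy of a coarse function dominates that of an electrical network on the faces, and a count of disjoint paths shows that the conductances increase with every level.

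Section 2 fixes the setting and collects the estimates on one subdomain. Section 3 treats the two-level method, and Section 4 extends the analysis to several levels. The lower bounds are proved in Section 5, and Section 6 concludes.

## 2 Model problem and preliminaries

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron. We write $\|\cdot\|_{0,D}$ for the $L^2(D)$ norm, $|\cdot|_{1,D}$ for the $H^1(D)$ seminorm and $u_D$ for the mean of $u$ over $D$. The model problem is the Dirichlet problem for
$$
a(u,v):=\int_\Omega\rho\,\nabla u\cdot\nabla v\,dx .
$$
Let $\mathcal T_h$ be a conforming, shape-regular and quasi-uniform simplicial mesh whose largest element diameter is $h$. Let $\widetilde V_h$ be the space of continuous piecewise linear functions, and let $V_h:=\widetilde V_h\cap H_0^1(\Omega)$. The set of mesh nodes in $D$ is denoted by $\mathcal N(D)$.

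Let $\mathcal P$ be a partition of $\Omega$ into connected subdomains $K$, each the interior of a union of closed elements. Their diameters are at most $H$, where $h\le H\le\operatorname{diam}\Omega$. On $K$, the coefficient $\rho$ equals an arbitrary constant $\rho_K>0$.

Set $\Gamma:=\bigcup_K\mathcal N(\partial K)$, which includes the nodes on $\partial\Omega$. Two nodes of $\Gamma$ are equivalent if they lie in the closures of the same subdomains, and both or neither lie on $\partial\Omega$. The pieces of the equivalence classes that are connected through mesh edges are called *components*. These are the faces, edges and vertices of the partition. A component is *free* if it does not meet $\partial\Omega$. A component that meets $\overline K$ is contained in $\partial K$. For a component $G$, we write
$$
n_G:=\#G,\qquad r_G:=\operatorname{diam}G+h,\qquad\text{and we set}\quad\lambda:=1+\log(H/h).
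$$

**Assumption 1.** There is a constant $C_*$ such that every $K\in\mathcal P$ has the following properties.

- **(a)** $\operatorname{diam}K\ge H/C_*$, and $K$ is a John domain: every point of $K$ can be joined to a fixed point of $K$ by a curve $\gamma$ in $K$, parametrized by arc length, with $\operatorname{dist}(\gamma(t),\partial K)\ge t/C_*$.
- **(b)** $\#\mathcal N(\partial K\cap B(x,r))\le C_*(r/h)^{d-1}$ for all $x$ and all $r\ge h$.
- **(c)** $\partial K$ contains at most $C_*$ components. For each of them, the function $D_G(y):=\operatorname{dist}(y,G)+\operatorname{dist}(y,\mathcal N(\partial K)\setminus G)$ satisfies
$$
|\{y\in K\cap B(x,R): D_G(y)\le r\}|\le C_*r^2R^{d-2}\qquad\text{for all }x\text{ and }h\le r\le R .
$$

In words, the interface has codimension one, and different components come close to each other only along a set of codimension two. Jagged and non-Lipschitz boundaries are allowed, but fractal ones are not. The next assumption excludes faces of intermediate size, and it is in force only where stated.

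**Assumption 2.** Every component $G$ is either *large*, meaning $n_G\ge (H/h)^{d-1}/C_*$, or *thin*, meaning $\#(G\cap B(x,r))\le C_*(r/h)^{d-2}$ for all $x$ and all $r\ge h$.

Constants $C,c>0$ depend only on $\Omega$, $C_*$ and the regularity constants of the mesh, unless stated otherwise. Following a John curve shows that $|K\cap B(y,r)|\ge cr^d$ for $y\in\overline K$ and $r\le 2H$. Hence a ball of radius $CH$ meets a bounded number of subdomains. Each $y\in\partial K$ lies on $\partial\Omega$ or in the closure of another subdomain, so also
$$
|B(y,r)\setminus\overline K|\ge cr^d,\qquad y\in\partial K,\quad 0<r\le2H. \tag{2.1}
$$
We use the following known inequality; see [9].

**Lemma 2.1.** *If $K$ is a John domain and $u$ is Lipschitz, then*
$$
|u(x)-u_K|\le C\int_K\frac{|\nabla u(y)|}{|x-y|^{d-1}}\,dy,\qquad x\in K,
$$
*where $C$ depends only on $d$ and the John constant.*

For $0\le r\le H$, let $\Phi(r):=(r+h)^{-1}$ if $d=3$, and $\Phi(r):=1+\log\frac{2H}{r+h}$ if $d=2$. For a component $G$, define its inverse capacity by
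$$
E(G):=\min\Big\{\sum_{x,x'\in G}\beta_x\beta_{x'}\Phi(|x-x'|):\ \beta_x\ge0,\ \sum_{x\in G}\beta_x=1\Big\}.
$$
Fix a minimizer and put $c_G(u):=\sum_{x\in G}\beta_xu(x)$. The same average serves all subdomains that share $G$.

**Lemma 2.2.** *For $u\in\widetilde V_h$, $K\in\mathcal P$ and $G\subset\partial K$,*
$$
h^{d-1}\sum_{x\in\mathcal N(\partial K)}|u(x)-u_K|^2\le CH|u|_{1,K}^2, \tag{2.2}
$$
$$
|c_G(u)-u_K|^2\le CE(G)\,|u|_{1,K}^2 . \tag{2.3}
$$
*Moreover,*
$$
E(G)\le\frac{CH}{h^{d-1}n_G},\qquad E(G)\le C\lambda\, r_G^{2-d},\qquad\text{and}\quad E(G)\le\frac{C\lambda}{h^{d-2}n_G}\ \text{ if $G$ is thin}. \tag{2.4}
$$

*Proof.* By continuity, Lemma 2.1 holds for all $x\in\overline K$. Since $\nabla u$ is constant on each element, its kernel may be replaced by $(|x-y|+h)^{1-d}$. For $x,x'\in\overline K$,
$$
\int_K(|x-y|+h)^{1-d}(|x'-y|+h)^{1-d}\,dy\le C\Phi(|x-x'|).
$$
To see this, let $s=|x-x'|+h$. Where $|y-x|\le2s$, one factor is at most $Cs^{1-d}$ and the other has integral at most $Cs$. Elsewhere the integrand is at most $C|y-x|^{2-2d}$.

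The Cauchy–Schwarz inequality now gives, for any real weights $\beta_x$ on $\mathcal N(\partial K)$,
$$
\Big|\sum_x\beta_x(u(x)-u_K)\Big|^2\le C|u|_{1,K}^2\sum_{x,x'}|\beta_x||\beta_{x'}|\,\Phi(|x-x'|). \tag{2.5}
$$
This proves (2.3). Summing over dyadic shells and using Assumption 1(b), we get
$$
\sum_{x'\in\mathcal N(\partial K)}\Phi(|x-x'|)\le CHh^{1-d},\qquad x\in\mathcal N(\partial K). \tag{2.6}
$$
So the double sum in (2.5) is at most $CHh^{1-d}\sum_x\beta_x^2$. The choice $\beta_x=u(x)-u_K$ yields (2.2).

Equal weights on $G$ and (2.6) give the first bound in (2.4). If $G$ is thin, the dyadic sum over $x'\in G$ is at most $C\lambda h^{2-d}$, which gives the third. For $d=2$, the second bound follows from $\Phi\le C\lambda$.

For $d=3$, let $x_0$ be an end point of a diameter of $G$. As $G$ is connected, it contains a node $x_j$ with $2jh\le|x_j-x_0|<(2j+1)h$ whenever $0\le2jh\le\operatorname{diam}G$. There are at least $r_G/(3h)$ such nodes, and $|x_i-x_j|\ge|i-j|h$. Equal weights on them give $E(G)\le C\lambda/r_G$. $\square$

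Let $S_t(K):=\{x\in K:\operatorname{dist}(x,\partial K)\le t\}$. The next lemma is a version of the strip estimate of [8] (see also [15, Lemma 3.10]) for irregular subdomains, with the boundary term kept separate.

**Lemma 2.3.** *For $w\in\widetilde V_h$ and $0<t\le2H$,*
$$
\|w\|_{0,S_t(K)}^2\le Ct\,h^{d-1}\sum_{x\in\mathcal N(\partial K)}|w(x)|^2+Ct^2|w|_{1,K}^2 . \tag{2.7}
$$
*In particular, for $u\in\widetilde V_h$,*
$$
|S_t(K)|\le CtH^{d-1},\qquad\|u-u_K\|_{0,S_t(K)}^2\le CtH|u|_{1,K}^2 . \tag{2.8}
$$

*Proof.* For $x\in K$ and a unit vector $\omega$, let $s(x,\omega)$ be the first $s>0$ with $x+s\omega\in\partial K$. If $x\in S_t(K)$, then (2.1), applied at a nearest boundary point, shows that the directions with $s(x,\omega)\le2t$ have surface measure at least $c$. For such a direction,
$$
|w(x)|^2\le2|w(x+s(x,\omega)\omega)|^2+4t\int_0^{s(x,\omega)}|\nabla w(x+\tau\omega)|^2\,d\tau .
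$$
Fix $\omega$ and integrate over $\{x\in K:s(x,\omega)\le2t\}$, first along the lines parallel to $\omega$. The right-hand side contributes at most $4t\|w\|_{0,\partial K}^2+8t^2|w|_{1,K}^2$. Now integrate over $\omega$ and use $\|w\|_{0,\partial K}^2\le Ch^{d-1}\sum_{x\in\mathcal N(\partial K)}|w(x)|^2$ to obtain (2.7).

For (2.8), take $w=1$ and $w=u-u_K$, and use Assumption 1(b) and (2.2). $\square$

**Lemma 2.4.** *Let $G\subset\partial K$ and $R\ge r_G$. Let $K$ be partitioned into cells $k$ with $\operatorname{diam}k\le H'$ and $|k|\ge cH'^d$, where $h\le H'\le R$. There is a function $\psi:\overline K\to[0,1]$, equal to $1$ on $G$ and to $0$ on $\mathcal N(\partial K)\setminus G$, such that*
$$
\sum_kH'^{\,d-2}\big(\operatorname{osc}_{\overline k}\psi\big)^2\le CR^{d-2}\Big(1+\log\frac R{H'}\Big).
$$

*Proof.* Put $D:=\min\{D_G,R\}>0$ and
$$
\psi:=1-\frac{\min\{\operatorname{dist}(\cdot,G),D\}}{D}.
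$$
This function has the required values. The numerator and denominator are 2-Lipschitz and their quotient lies in $[0,1]$, so $|\psi(y)-\psi(y')|\le4|y-y'|/D(y)$. Hence, for every $y\in k$,
$$
\operatorname{osc}_{\overline k}\psi\le\min\Big\{1,\frac{8H'}{D(y)}\Big\}\le\frac{9H'}{D(y)+H'} .
$$
Since $\psi=0$ where $\operatorname{dist}(\cdot,G)\ge R$, all cells with nonzero oscillation lie in one ball $B$ of radius $3R$. The sum is therefore at most $C\int_{K\cap B}(D+H')^{-2}dy$.

By Assumption 1(c), the set $\{D_G\le H'\}$ contributes at most $CR^{d-2}$ to the integral. So does each set $\{2^{j-1}H'<D_G\le2^jH'\}$ with $j\ge1$ and $2^jH'\le R$. On the rest of $K\cap B$ we have $D\ge R/2$, and the contribution is again at most $CR^{d-2}$. $\square$

## 3 The two-level GDSW method

For a component $G$, let $\theta_G\in\widetilde V_h$ have the least energy among the functions equal to $1$ on $G$ and to $0$ on $\Gamma\setminus G$. The minimization decouples over the subdomains. Thus $\theta_G$ vanishes on $K$ unless $G\subset\partial K$, and $\sum_G\theta_G=1$. The coarse space is
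$$
V_0:=\operatorname{span}\{\theta_G:G\text{ is free}\}.
$$
So that the same text can be used in Section 4, we write $k$ for an element, $g$ for a node, $\phi_g$ for its nodal basis function and $H'$ for $h$. A node is free if it lies in $\Omega$. Let $H'\le\delta\le H$. The local spaces are $V_K:=\operatorname{span}\{\phi_g:g\in\mathcal J_K\}$, where
$$
\{g\text{ free}:\operatorname{dist}(g,K)\le\delta-H'\}\subset\mathcal J_K\subset\{g\text{ free}:\operatorname{dist}(g,K)\le C_*\delta\}. \tag{3.1}
$$
The case $\delta=H'$ includes the smallest overlap, where $\mathcal J_K$ consists of the free nodes in $\overline K$.

Let $A_h$ be the operator associated with $a(\cdot,\cdot)$ on $V_h$, and let $\Pi_W$ denote the $a$-orthogonal projection onto a subspace $W$. With exact solvers, the preconditioner $B_h^{-1}$ is given by
$$
B_h^{-1}A_h=\Pi_{V_0}+\sum_{K\in\mathcal P}\Pi_{V_K}.
$$
We state the main result of this section now and prove it after two lemmas and a stable decomposition.

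**Theorem 3.1.** *Let Assumption 1 hold. Put $\alpha=1$ if Assumption 2 also holds, and $\alpha=2$ otherwise. Then, for all $v\in V_h$,*
$$
\frac{a(v,v)}{C_1(H/\delta+\lambda^\alpha)}\le a(B_h^{-1}A_hv,v)\le C_2\,a(v,v). \tag{3.2}
$$
*The constants are independent of $h$, $H$, $\delta$, $\rho$ and the number of subdomains.*

**Remark 3.1.** Every point lies in the supports of a bounded number of the spaces $V_K$. The upper bound in (3.2) follows from this in the usual way [15, Chapters 2 and 3].

**Lemma 3.2.** *For $G\subset\partial K$,*
$$
|\theta_G|_{1,K}^2\le C\min\{h^{d-2}n_G,\ \lambda r_G^{d-2}\},\qquad E(G)\,|\theta_G|_{1,K}^2\le C\lambda^\alpha .
$$

*Proof.* For the first estimate, compare $\theta_G$ on $K$ with $\sum_{g\in G}\phi_g$, and with the nodal interpolant of the function $\psi$ of Lemma 2.4 for $R=r_G$ and $H'=h$.

The second bound in (2.4) then gives $E(G)|\theta_G|_{1,K}^2\le C\lambda^2$. If $G$ is large, the first bound in (2.4) gives $E(G)\le CH^{2-d}$, so the product is at most $C\lambda$. If $G$ is thin, the third bound in (2.4) and $|\theta_G|_{1,K}^2\le Ch^{d-2}n_G$ give the same. $\square$

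**Lemma 3.3.** *Every $w\in V_h$ can be written as $w=\sum_Kw_K$, with $w_K\in V_K$ and*
$$
\sum_Ka(w_K,w_K)\le Ca(w,w)+C\sum_K\rho_K\|w\|_{*,K}^2,
$$
*where*
$$
\|w\|_{*,K}^2:=\Big(\frac{H'}\delta\Big)^2\sum_{k\subset S_{2\delta}(K)}\ \sum_{g\subset\overline k}|w(g)|^2\,|\phi_g|_{1,k}^2 . \tag{3.3}
$$

*Proof.* Let $\eta_K(g):=1-\operatorname{dist}(g,K)/\delta$ if $\operatorname{dist}(g,K)\le\delta-H'$, and $\eta_K(g):=0$ otherwise. Every $g$ lies in some $\overline K$, so $\sum_K\eta_K(g)\ge1$. Define
$$
\chi_K(g):=\frac{\eta_K(g)}{\sum_{K'}\eta_{K'}(g)},\qquad w_K:=\sum_g\chi_K(g)w(g)\phi_g .
$$
Then $\sum_Kw_K=w$, and $w_K\in V_K$ by (3.1).

Fix $k$ and some $g_0\subset\overline k$. Only a bounded number of the $\eta_K$ are nonzero on $\overline k$, and each varies there by at most $3H'/\delta$. Hence $|\chi_K(g)-\chi_K(g_0)|\le CH'/\delta$ for $g\subset\overline k$. On $k$ we have
$$
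w_K=\chi_K(g_0)\,w+\sum_{g\subset\overline k}\big(\chi_K(g)-\chi_K(g_0)\big)w(g)\phi_g ,
$$
and the sum has a bounded number of terms.

Let $K'$ be the subdomain containing $k$. If $k\not\subset S_{2\delta}(K')$, then $\operatorname{dist}(\overline k,\partial K')\ge\delta$. In that case $\eta_K=0$ on $\overline k$ for all $K\ne K'$, and the last sum vanishes for every $K$. The lemma follows by taking energies and summing over $K$ and $k$. $\square$

**Theorem 3.4.** *Every $u\in V_h$ has a decomposition $u=u_0+\sum_Kw_K$, with $u_0\in V_0$, $w_K\in V_K$ and*
$$
a(u_0,u_0)+\sum_Ka(w_K,w_K)\le C\Big(\frac H\delta+\lambda^\alpha\Big)a(u,u).
$$

*Proof.* Write $c_G=c_G(u)$, and let $u_0:=\sum_Gc_G\theta_G$ and $w:=u-u_0$. Since $c_G=0$ for $G\subset\partial\Omega$, we have $u_0\in V_0$. The proof has three steps.

(1) *Energy.* On $K$ we have $u_0-u_K=\sum_{G\subset\partial K}(c_G-u_K)\theta_G$. By (2.3) and Lemma 3.2,
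$$
|u_0|_{1,K}^2+|w|_{1,K}^2\le C\lambda^\alpha|u|_{1,K}^2 . \tag{3.4}
$$

(2) *Interface norm.* At $x\in G$ we have $w(x)=(u(x)-u_K)-(c_G-u_K)$. By (2.2), (2.3) and the first bound in (2.4),
$$
h^{d-1}\sum_{x\in\mathcal N(\partial K)}|w(x)|^2\le C\Big(H+\sum_{G\subset\partial K}h^{d-1}n_GE(G)\Big)|u|_{1,K}^2\le CH|u|_{1,K}^2 . \tag{3.5}
$$
No logarithm appears in this step.

(3) *Strip term.* Scaling on each element, followed by (2.7), (3.4) and (3.5), gives
$$
\|w\|_{*,K}^2\le C\delta^{-2}\|w\|_{0,S_{2\delta}(K)}^2\le C\Big(\frac H\delta+\lambda^\alpha\Big)|u|_{1,K}^2 .
$$
Each of these estimates involves one subdomain only. Multiply by $\rho_K$, sum over $K$ and apply Lemma 3.3 to $w$. $\square$

**Proof of Theorem 3.1.** The lower bound in (3.2) follows from Theorem 3.4 by [15, Lemma 2.5]. The upper bound is Remark 3.1. $\square$

**Remark 3.2.** If $\rho\equiv1$, then $\alpha=1$ can be taken without Assumption 2, and the coarse space can be reduced. Let $V_0$ be spanned by nonnegative combinations of the free $\theta_G$. Suppose that these basis functions have supports of diameter at most $CH$ and sum to one on $\Gamma\cap\Omega$. This covers the GDSW space and the reduced space with equal weights of [6].

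Extend $u$ by zero. As the coefficient of each basis function, take the mean of $u$ over a ball of radius $H$ centred in its support. Let $c_G$ be the value of the resulting $u_0$ on $G$, and let $B_K\supset K$ be a ball of radius $CH$. The Poincaré inequality on $B_K$, together with the Friedrichs inequality if $\overline K$ meets $\partial\Omega$, gives
$$
|c_G-u_K|^2\le CH^{2-d}|u|_{1,B_K}^2,\qquad G\subset\partial K .
$$
Since $|\theta_G|_{1,K}^2\le C\lambda H^{d-2}$ and $n_G\le C(H/h)^{d-1}$, steps (1)–(3) hold with $\alpha=1$ and with $|u|_{1,B_K}$ on the right. The balls $B_K$ have bounded overlap, so the conclusion follows.

## 4 Extension to the multilevel GDSW method

Let $\mathcal P_0=\mathcal T_h,\mathcal P_1,\dots,\mathcal P_L$ be partitions, each refining the next, with sizes $h=H_0\le H_1\le\dots\le H_L$. For $\ell\ge1$, we assume that $\mathcal P_\ell$ satisfies Assumptions 1 and 2 with $H=H_\ell$. The coefficient $\rho$ is constant on each member of $\mathcal P_L$. In this section the constants may also depend on $L$. We put
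$$
\lambda_\ell:=1+\log(H_\ell/H_{\ell-1}),\qquad\Lambda_\ell:=\lambda_1\cdots\lambda_\ell,\qquad\Lambda_0:=1,
$$
and note that $1+\log(H_\ell/h)\le\Lambda_\ell$.

The objects of Section 2 are formed separately on each level $\ell\ge1$, with interface $\Gamma_\ell$. The components of level $0$ are the single nodes, with $c_g(u):=u(g)$. By their definition, a component of level $\ell-1$ lies either in a component of level $\ell$ or inside one subdomain of level $\ell$. When $\ell$ is fixed, the symbols $K,G,\theta_G$ refer to level $\ell$, and $k,g,\phi_g$ refer to level $\ell-1$.

Let $\widetilde V^0:=\widetilde V_h$, with the nodal basis. Given $\widetilde V^{\ell-1}$ with basis $\{\phi_g\}$, let $\theta_G\in\widetilde V^{\ell-1}$ have the least energy among the functions of $\widetilde V^{\ell-1}$ equal to $1$ on $G$ and to $0$ on $\Gamma_\ell\setminus G$. Put
$$
\widetilde V^\ell:=\operatorname{span}\{\theta_G\},\qquad V^\ell:=\widetilde V^\ell\cap V_h .
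$$
As before, the minimization decouples, $\theta_G$ vanishes on $K$ unless $G\subset\partial K$, and $\sum_G\theta_G=1$. Every $v\in\widetilde V^\ell$ has a constant value $v(G)$ on $G$, and $v=\sum_Gv(G)\theta_G$.

For $K\in\mathcal P_\ell$, define $V_K\subset V^{\ell-1}$ by (3.1), with $H'=H_{\ell-1}$ and $\delta=\delta_\ell\in[H_{\ell-1},H_\ell]$. Applying the two-level construction recursively to the coarse problem, as in [11, 12], gives
$$
B_h^{-1}A_h=\Pi_{V^L}+\sum_{\ell=1}^L\sum_{K\in\mathcal P_\ell}\Pi_{V_K}. \tag{4.1}
$$

**Theorem 4.1.** *The condition number of (4.1) satisfies*
$$
\kappa\le CM,\qquad M:=\sum_{\ell=1}^L\Lambda_{\ell-1}\frac{H_\ell}{\delta_\ell}+\Lambda_L, \tag{4.2}
$$
*with $C$ independent of $h$, $H_\ell$, $\delta_\ell$, $\rho$ and the numbers of subdomains.*

For the three-level method, $M=H_1/\delta_1+\lambda_1(H_2/\delta_2+\lambda_2)$.

To prove the theorem, we compare $\theta_G$ with two explicit functions. Let $\ell\ge1$ and $G\subset\partial K$. Choose a node $x_g$ in each $g$, and take $\psi$ from Lemma 2.4 with $R=2H_\ell$ and $H'=H_{\ell-1}$. The functions
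$$
\zeta'_G:=\sum_{g\subset G}\phi_g,\qquad\zeta''_G:=\sum_{g\subset\overline K}\psi(x_g)\phi_g
$$
belong to $\widetilde V^{\ell-1}$ and agree with $\theta_G$ on $\mathcal N(\partial K)$. Let $\zeta_G:=\zeta''_G$ if $G$ is large, and $\zeta_G:=\zeta'_G$ otherwise. The function $\zeta_G$ depends on $K$, and we use it only on $K$.

**Lemma 4.2.** *For $0\le\ell\le L$, $K\in\mathcal P_\ell$ and $u\in\widetilde V_h$,*
$$
|\theta_G|_{1,K}^2\le C\min\{h^{d-2}n_G,\ \Lambda_\ell H_\ell^{d-2}\}, \tag{4.3}
$$
$$
\sum_{G\subset\partial K}|c_G(u)-u_K|^2\,|\theta_G|_{1,K}^2\le C\Lambda_\ell|u|_{1,K}^2 . \tag{4.4}
$$
*For $\ell\ge1$, (4.4) also holds with $\zeta_G$ in place of $\theta_G$.*

*Proof.* For $\ell=0$, both estimates follow by scaling. Assume (4.3) on level $\ell-1$. Each $k$ has a bounded number of components, and each $g$ meets a bounded number of cells. Hence
$$
|\zeta'_G|_{1,K}^2\le C\sum_{g\subset G}\sum_k|\phi_g|_{1,k}^2\le Ch^{d-2}n_G . \tag{4.5}
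$$
Since $\sum_g\phi_g=1$, we may subtract a constant from $\zeta''_G$ on each cell. Lemma 2.4 then gives
$$
|\zeta''_G|_{1,K}^2\le C\Lambda_{\ell-1}\sum_{k\subset K}H_{\ell-1}^{d-2}\big(\operatorname{osc}_{\overline k}\psi\big)^2\le C\Lambda_\ell H_\ell^{d-2}.
$$
The minimality of $\theta_G$ yields (4.3).

By (2.4), $E(G)\le CH_\ell^{2-d}$ if $G$ is large, and $E(G)\le C\Lambda_\ell h^{2-d}/n_G$ if $G$ is thin. In both cases
$$
E(G)|\theta_G|_{1,K}^2\le E(G)|\zeta_G|_{1,K}^2\le C\Lambda_\ell .
$$
Now (2.3) gives both forms of (4.4). $\square$

**Theorem 4.3.** *Every $u\in V_h$ has a decomposition $u=u^L+\sum_{\ell=1}^L\sum_{K\in\mathcal P_\ell}v_K$, with $u^L\in V^L$, $v_K\in V_K$ and*
$$
a(u^L,u^L)+\sum_{\ell=1}^L\sum_{K\in\mathcal P_\ell}a(v_K,v_K)\le CM\,a(u,u).
$$

*Proof.* On each level, define $u^\ell:=\sum_Gc_G\theta_G\in V^\ell$ with $c_G=c_G(u)$. All averages are taken from $u$ itself, and $u^0=u$. By (4.4),
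$$
a(u^\ell,u^\ell)\le C\Lambda_\ell\,a(u,u). \tag{4.6}
$$
Fix $\ell\ge1$, and write $H'=H_{\ell-1}$ and $\delta=\delta_\ell$. We decompose $u^{\ell-1}-u^\ell$ into the local spaces of level $\ell$.

(1) *The part that vanishes on the interface.* On each $K\in\mathcal P_\ell$, put
$$
\widetilde u:=u_K+\sum_{G\subset\partial K}(c_G-u_K)\zeta_G .
$$
Every piece equals $c_G$ on $G$, so the pieces define a function $\widetilde u\in V^{\ell-1}$. Lemma 4.2 gives $a(\widetilde u,\widetilde u)\le C\Lambda_\ell a(u,u)$.

The function $z:=\widetilde u-u^\ell$ vanishes on $\Gamma_\ell$. Its restriction $z_K$ to $K$, extended by zero, therefore belongs to $V_K$, and
$$
\sum_Ka(z_K,z_K)=a(z,z)\le C\Lambda_\ell\,a(u,u). \tag{4.7}
$$

(2) *The remaining part.* Let $w:=u^{\ell-1}-\widetilde u\in V^{\ell-1}$, so that $a(w,w)\le C\Lambda_\ell a(u,u)$. Lemma 3.3 and its proof apply word for word to $V^{\ell-1}$, with the present meaning of $k$, $g$ and $\phi_g$. It remains to estimate $\|w\|_{*,K}$. For $k\subset K$ and $g\subset\overline k$,
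$$
w(g)=(c_g-u_k)+(u_k-u_K)-\sum_{G\subset\partial K}(c_G-u_K)\zeta_G(g).
$$
Accordingly $\|w\|_{*,K}^2\le C(I_1+I_2+I_3)$, where $I_1$ and $I_2$ are obtained by inserting the first two terms in (3.3), and
$$
I_3:=\sum_{G\subset\partial K}|c_G-u_K|^2\,\|\zeta_G\|_{*,K}^2 .
$$

For $I_1$, we use $H'\le\delta$ and (4.4) on level $\ell-1$:
$$
I_1\le C\Lambda_{\ell-1}|u|_{1,K}^2 .
$$

For $I_2$, note that $|k|\,|u_k-u_K|^2\le\|u-u_K\|_{0,k}^2$. By (4.3) on level $\ell-1$ and (2.8),
$$
I_2\le C\Lambda_{\ell-1}\delta^{-2}\|u-u_K\|_{0,S_{2\delta}(K)}^2\le C\Lambda_{\ell-1}\frac{H_\ell}\delta|u|_{1,K}^2 .
$$

For $I_3$, first let $G$ be large. Then $0\le\zeta_G(g)\le1$, and by (2.8) the strip contains at most $C\delta H_\ell^{d-1}/H'^d$ cells. With (4.3) on level $\ell-1$, this gives
$$
\|\zeta_G\|_{*,K}^2\le C\Lambda_{\ell-1}H_\ell^{d-1}/\delta,\qquad E(G)\le CH_\ell^{2-d}.
$$
If $G$ is not large, then $\zeta_G(g)=1$ for $g\subset G$ and $\zeta_G(g)=0$ otherwise. The second inequality in (4.5) and (2.4) give
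$$
\|\zeta_G\|_{*,K}^2\le Ch^{d-2}n_G,\qquad E(G)\le C\Lambda_\ell h^{2-d}/n_G .
$$
By (2.3), $I_3\le C(\Lambda_{\ell-1}H_\ell/\delta+\Lambda_\ell)|u|_{1,K}^2$.

Lemma 3.3 now gives $w=\sum_Kw_K$, with $w_K\in V_K$ and
$$
\sum_Ka(w_K,w_K)\le C\Big(\Lambda_{\ell-1}\frac{H_\ell}{\delta_\ell}+\Lambda_\ell\Big)a(u,u). \tag{4.8}
$$
Set $v_K:=w_K+z_K$, so that $\sum_{K\in\mathcal P_\ell}v_K=u^{\ell-1}-u^\ell$. Sum (4.7) and (4.8) over $\ell$, add (4.6) for $\ell=L$, and use $\Lambda_\ell\le\Lambda_L$. $\square$

**Proof of Theorem 4.1.** By Theorem 4.3 and [15, Lemma 2.5], the smallest eigenvalue of (4.1) is at least $c/M$. Remark 3.1, applied on each level, bounds the largest eigenvalue. $\square$

## 5 Lower bounds

Let $\Omega=(0,1)^d$ and $\rho\equiv1$. Let $\mathcal T_h$ be the Kuhn triangulation of a uniform grid, in which each grid cube is split into $d!$ simplices along a main diagonal. Each $\mathcal P_\ell$, $\ell\ge1$, is a uniform partition into cubes. In this section $h$ and $H_\ell$ denote side lengths. This divides them by $\sqrt d$, and we divide $\delta_\ell$ by the same factor. We suppose that $m_\ell:=H_\ell/H_{\ell-1}\ge2$ and $1/H_L\ge3$ are integers. Assumptions 1 and 2 then hold uniformly.

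Put $H_{L+1}=\delta_{L+1}:=1$, and define
$$
\sigma(m):=\sum_{j=1}^m\frac1{2j-1},\qquad\Lambda_\ell^*:=\sigma(m_1)\cdots\sigma(m_\ell),\qquad\Lambda_0^*:=1 .
$$
For $m\ge2$ we have $\frac12(1+\log m)\le\sigma(m)\le1+\log m$ and $\frac43\le\sigma(m)\le\frac23m$. In particular, $2^{-\ell}\Lambda_\ell\le\Lambda_\ell^*\le\Lambda_\ell$. The constants in this section do not depend on $L$, except in Corollary 5.2(i).

**Theorem 5.1.** *For every $\ell=1,\dots,L+1$, the condition number of (4.1) satisfies*
$$
\kappa\ge c\,H_\ell\Big(\sum_{j=1}^{\ell}\frac{\delta_j}{\Lambda_{j-1}^*}\Big)^{-1}.
$$

**Corollary 5.2.**

(i) *If $\delta_j\lambda_j\le C\delta_{j+1}$ for $j=1,\dots,L$, then $c_LM\le\kappa\le C_LM$. This condition holds whenever $\delta_j\le CH_{j-1}$ for all $j\le L$. For the two-level method, $\kappa$ is of exact order $H/\delta+\log(H/h)$ whenever $\delta\lambda\le C$.*

(ii) *If $m_1=\dots=m_L=m$, then for any overlaps,*
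$$
\kappa\ge c\,\sigma(m)^{L-1}\ge c\,(4/3)^{L-1}.
$$

We first bound the energy of a coarse function from below. By a face we mean an open $(d-1)$-dimensional face of a cube. For $\ell\ge1$, a function $v\in\widetilde V^\ell$ has a single value $v(F)$ at the nodes of a face $F$ of $K\in\mathcal P_\ell$. Set
$$
q_K(v):=\sum_{\{F,F'\}}|v(F)-v(F')|^2,
$$
where the sum runs over the pairs of adjacent faces of $K$. Passing through a third face shows that $|v(F)-v(F')|^2\le2q_K(v)$ for opposite faces.

**Lemma 5.3.** *For $\ell\ge1$, $v\in\widetilde V^\ell$ and $K\in\mathcal P_\ell$,*
$$
|v|_{1,K}^2\ge c\,\Lambda_\ell^*H_\ell^{d-2}q_K(v),
$$
*where $c$ depends only on $d$.*

*Proof.* By the Cauchy–Schwarz inequality, the squared increments along a path of $n$ steps sum to at least $1/n$ times the square of the total increment. Write $m=m_\ell$, and use coordinates in which $K=(0,m)^d$.

Let $\ell=1$. Before rescaling, the Kuhn triangulation satisfies
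$$
|v|_{1,K}^2\ge ch^{d-2}\sum_e|\Delta_ev|^2, \tag{5.1}
$$
where $e$ runs over the grid edges in $\overline K$ parallel to an axis, and $\Delta_ev$ is the increment of $v$ along $e$.

Consider the faces $F\subset\{x_1=0\}$ and $F'\subset\{x_2=0\}$. For $1\le j\le m-1$, the grid path from $(0,j)$ through $(j,j)$ to $(j,0)$ joins them in $2j$ steps. If $d=3$, there is one such path for each $x_3\in\{1,\dots,m-1\}$. These paths are disjoint, so
$$
|v|_{1,K}^2\ge ch^{d-2}(m-1)^{d-2}\sum_{j=1}^{m-1}\frac{|v(F)-v(F')|^2}{2j}\ge c\,\sigma(m)H_1^{d-2}|v(F)-v(F')|^2 .
$$
The same holds for each adjacent pair, which proves the case $\ell=1$.

Let $\ell\ge2$. Since $v\in\widetilde V^{\ell-1}$, the claim follows by induction, with the same constant $c$, once we show that
$$
\sum_{k\subset K}q_k(v)\ge m^{d-2}\sigma(m)\,q_K(v). \tag{5.2}
$$
Represent each face of a subcube by its centre. Represent each term on the left of (5.2) by the segment joining the centres of its two faces.

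Fix two coordinate directions, say $x_1$ and $x_2$, and, if $d=3$, one of the $m$ layers of subcubes. For $j=1,\dots,m$, the line $x_1+x_2=j-\frac12$ in this layer carries a path of $2j-1$ such segments. It starts on the face $F\subset\{x_1=0\}$ of $K$, where $v=v(F)$, and ends on the face $F'\subset\{x_2=0\}$, where $v=v(F')$. Together these paths contribute at least $\sigma(m)|v(F)-v(F')|^2$.

Reflection gives corresponding paths at the other three corners of the layer. The $4m$ paths lie on different lines, so they have no segment in common. Different layers and different pairs of directions also use different segments. Summing all contributions gives (5.2). $\square$

**Proof of Theorem 5.1.** For a linear functional $f$ on $V_h$ and a subspace $W$, let
$$
\|f\|_W^2:=\sup_{0\ne v\in W}\frac{f(v)^2}{a(v,v)} .
$$
If $a(\varphi,\cdot)=f$ with $\varphi\in V_h$, then $a(\Pi_W\varphi,\varphi)=\|f\|_W^2$. The largest eigenvalue of (4.1) is at least one. Hence, for $f\neq0$,
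$$
\frac1\kappa\le\frac{\|f\|_{V^L}^2+\sum_{j=1}^L\sum_{K\in\mathcal P_j}\|f\|_{V_K}^2}{\|f\|_{V_h}^2}. \tag{5.3}
$$
If $\ell=1$ and $m_1=2$, the theorem follows from $\kappa\ge1$. So we may assume that $H_\ell\ge3h$.

For $\ell\le L$, let $F\subset\{x_1=t\}$ be a face of a cube of level $\ell$ at distance at least $H_\ell$ from $\partial\Omega$. Let $z$ be its centre, and put $b(x):=(x_2-z_2)/H_\ell$. For $\ell=L+1$, let $t\in[\frac13,\frac12]$ be a multiple of $H_L$, and put $F:=\Omega\cap\{x_1=t\}$ and $b:=1$.

Let $Z$ be the set of nodes of $F$ for which none of $x_2,\dots,x_d$ is a multiple of $H_1$. In each of these directions, at least one of any two consecutive grid positions is kept. Define
$$
f(v):=h^{d-1}\sum_{x\in Z}b(x)v(x).
$$

(1) *The denominator.* For $\ell\le L$, let $u$ interpolate $b(x)\,(1-\operatorname{dist}(x,F)/H_\ell)_+$. For $\ell=L+1$, let $u$ interpolate $\prod_ix_i(1-x_i)$. In both cases $u\in V_h$, $a(u,u)\le CH_\ell^{d-2}$ and $f(u)\ge cH_\ell^{d-1}$. Thus
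$$
\|f\|_{V_h}^2\ge cH_\ell^d . \tag{5.4}
$$

(2) *The higher levels.* Let $\ell\le L$. Functions in $V^\ell$ are constant on $Z$, and $\sum_{x\in Z}b(x)=0$ by symmetry. So $f$ vanishes on $V^\ell$, and hence on $V^L$ and on all local spaces of the levels $j>\ell$.

(3) *The other levels.* Let $j\le\min\{\ell,L\}$, $K\in\mathcal P_j$ and $v\in V_K$. We claim that
$$
h^{d-1}\sum_{x\in Z}|v(x)|^2\le C\frac{\delta_j}{\Lambda_{j-1}^*}\,a(v,v). \tag{5.5}
$$
Since $t$ is a multiple of $H_j$, the cube $K$ lies on one side of the plane $x_1=t$.

Suppose first that $j\ge2$. Every $x\in Z$ lies in a face $F'$ of level $j-1$ in this plane, and each such face contains at most $(H_{j-1}/h)^{d-1}$ nodes. Starting from $F'$, follow the row of cubes of level $j-1$ in the $x_1$ direction on the side opposite to $K$. By (3.1), after at most $C\delta_j/H_{j-1}$ cubes we reach a face on which $v=0$, possibly on $\partial\Omega$. Therefore
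$$
|v(F')|^2\le C\frac{\delta_j}{H_{j-1}}\sum_{k\text{ in the row}}q_k(v).
$$
The rows are disjoint, so Lemma 5.3 gives (5.5). For $j=1$, the same argument applies to the grid lines, with (5.1) in place of Lemma 5.3.

The function $v$ vanishes outside a neighbourhood $U_K$ of $K$ of width $CH_j$. These neighbourhoods have bounded overlap. As $|b|\le1$ on $F$, the Cauchy–Schwarz inequality and (5.5) give
$$
\sum_{K\in\mathcal P_j}\|f\|_{V_K}^2\le C\frac{\delta_j}{\Lambda_{j-1}^*}\sum_{K\in\mathcal P_j}h^{d-1}\#(Z\cap U_K)\le CH_\ell^{d-1}\frac{\delta_j}{\Lambda_{j-1}^*}. \tag{5.6}
$$
If $\ell=L+1$, we also apply the row argument to $v\in V^L$, with rows of cubes of level $L$ that run to $\partial\Omega$. This gives $\|f\|_{V^L}^2\le C/\Lambda_L^*$, which is the term $j=L+1$.

Inserting these bounds and (5.4) in (5.3) proves the theorem. $\square$

**Proof of Corollary 5.2.** (i) The condition says that $\delta_j/\Lambda_{j-1}\le C\delta_{j+1}/\Lambda_j$. So the sum in Theorem 5.1 is at most $C_L\delta_\ell/\Lambda_{\ell-1}$, and
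$$
\kappa\ge c_L\Lambda_{\ell-1}H_\ell/\delta_\ell,\qquad\ell=1,\dots,L+1 .
$$
These are the $L+1$ terms of $M$. The upper bound is Theorem 4.1. If $\delta_j\le CH_{j-1}$, then $\delta_j\lambda_j\le CH_j\le C\delta_{j+1}$.

(ii) Take $\ell=L+1$ and write $\sigma=\sigma(m)$. For $j\le L$ we have $\delta_j\le H_j\le m^{j-L}$. Since $\sigma/m\le2/3$,
$$
\sum_{j=1}^{L+1}\frac{\delta_j}{\sigma^{j-1}}\le\sigma^{1-L}\Big(1+\sum_{j=1}^L(\sigma/m)^{L-j}\Big)\le4\sigma^{1-L}. \qquad\square
$$

## 6 Conclusions

For scalar elliptic problems, the product in (1.1) can be replaced by the sum $H/\delta+\log(H/h)$, also on irregular three-dimensional subdomains with coefficient jumps. Both terms are necessary. With more levels, each overlap ratio is multiplied by the logarithms of the finer levels only, and this estimate is sharp for each fixed number of levels under the condition of Corollary 5.2(i). If the coarsening ratio and $H_L$ are kept fixed while $h\to0$, the condition number grows at least like a positive power of $1/h$.

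We have not decided whether the squared logarithm in Theorem 3.1 is necessary when coefficient jumps are combined with faces of intermediate size.
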